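\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}

\begin{document}
\title{A Short Proof of Uniform Regularity for Nematic Liquid Crystal Flows in a Three Dimensional Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Guo and Xi showed that incompressible nematic liquid crystal flows with Navier-slip and Neumann boundary conditions have a lifespan and conormal Sobolev bounds independent of the viscosity. We give a short proof of their theorem under the same hypotheses. Lie derivatives along divergence free tangent fields remove the pressure and the boundary integrals from the energy estimates. One pointwise inequality then controls the normal derivative of the velocity: in $L^2$ by integration, and in $L^\infty$ by the maximum principle. The rates in the inviscid limit are also recovered.
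\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain and let $0<\e\le1$. We study Lin's simplification \cite{Lin} of the Ericksen--Leslie system,
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p-\e\Delta u=F,&& F:=-\textstyle\sum_{k=1}^3\Delta d_k\nabla d_k,\\
&d_t-\Delta d=G,&& G:=|\nabla d|^2d-u\cdot\nabla d,\\
&\dv u=0,
\end{aligned}\right.
\end{equation}
for a velocity $u$, a pressure $p$ and a director $d$. The boundary conditions are
\begin{equation}\label{bc}
u\cdot n=0,\qquad ((Su)n+Au)_\tau=0,\qquad \p_nd=0\qquad\text{on }\p\Omega .
\end{equation}
Here $n$ is the exterior unit normal, $\tau$ indicates the tangential part, $Su$ is the symmetric gradient, and $A$ is a symmetric matrix field. The inviscid problem is \eqref{eq} with $\e=0$ and without the middle condition in \eqref{bc}.

Already for constant $d$, a boundary layer generally prevents bounds in $H^3$ that are uniform in $\e$; see \cite{IS}. Masmoudi and Rousset \cite{MR} obtained uniform bounds for the Navier--Stokes equations in conormal spaces instead. Wang, Xin and Yong \cite{WXY} treated compressible fluids with norms that include time derivatives. Gao, Guo and Xi \cite{GGX} carried this method over to \eqref{eq}, and \cite{GGL} deals with the compressible version. The proof in \cite{GGX} follows \cite{MR} in splitting the pressure into solutions of two Neumann problems. Its $L^\infty$ estimate rests on a lemma from \cite{MR,WXY}, which comes from the fundamental solution of an approximate equation. Later, Ayd{\i}n and Kukavica \cite{AK} and Ayd{\i}n \cite{Ay} lowered the regularity required for the Navier--Stokes equations in a half-space. They also estimate the pressure, and they propagate the $L^\infty$ norm of $\nabla u$ but not of its conormal derivatives. Our purpose is to prove the full theorem of \cite{GGX} without pressure estimates or fundamental solutions.

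We first fix the notation. Let $Z_0=\p_t$, and let $Z_1,Z_2,\dots$ be finitely many generators of the vector fields tangent to $\p\Omega$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ put $|\alpha|=l$ and $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_l}$, acting on Cartesian components. With $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of $L^2(\Omega)$, set
\[
|f|_k^2=\sum_{|\alpha|\le k}|Z^\alpha f|^2,\qquad \|f\|_k=\big\||f|_k\big\|,\qquad \|f\|_{k,\infty}=\big\||f|_k\big\|_{L^\infty(\Omega)} .
\]
Thus $|f|_k$ is a function of $(x,t)$, while $\|\cdot\|_k$ and $\|\cdot\|_{k,\infty}$ are the norms $\mathcal H^k$ and $\mathcal H^{k,\infty}$ of \cite{GGX}. For a fixed integer $m\ge6$ define
\begin{align*}
N(t)&=\|d\|^2+\|(u,\nabla d)\|_m^2+\|(\nabla u,\Delta d)\|_{m-1}^2+\|\nabla u\|_{1,\infty}^2,\\
\cD(t)&=\e\|\nabla u\|_m^2+\e\|\nabla^2u\|_{m-1}^2+\|\Delta d\|_m^2+\|\nabla\Delta d\|_{m-1}^2 .
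\end{align*}

Time derivatives at $t=0$ are computed from \eqref{eq}. Initial data are \emph{compatible} if, for $0\le j\le m-1$, the pair $\p_t^j(u,d)(0)$ lies in $H^2\times H^3$, has divergence free first component, and satisfies \eqref{bc}. (By Proposition \ref{elliptic}, $H^2\times H^3$ is just the regularity for which the next time derivative lies in $L^2\times H^1$.) As in \cite{GGX}, let $X_{n,m}$ be the closure of the compatible data in $H^{4m}\times H^{4m+4}$ for the norm $N(0)^{1/2}$. A \emph{strong solution} is one with $u,d\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $d\in L^\infty(0,T;W^{1,\infty})$.

\begin{theo}[Uniform Regularity]\label{main}
Suppose that $m\ge6$, that $\Omega$ is of class $C^{m+2}$, and that $A\in C^{m+1}(\p\Omega)$. For $\e\in(0,1]$ let $(u_0^\e,d_0^\e)\in X_{n,m}$ satisfy $\dv u_0^\e=0$, $|d_0^\e|=1$ and $N(0)\le C_0$. There are $T_0,C_1>0$, depending only on $C_0$, $m$, $\Omega$ and $A$, such that \eqref{eq}--\eqref{bc} has a unique strong solution $(u^\e,d^\e)$ on $[0,T_0]$ with these data. It satisfies $|d^\e|=1$ and
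\begin{equation}\label{bound}
\sup_{0\le t\le T_0}N(t)+\int_0^{T_0}\cD(t)\,dt\le C_1 .
\end{equation}
\end{theo}

\begin{rema}\label{data}
The hypotheses $(u_0^\e,d_0^\e)\in X_{n,m}$ and $N(0)\le C_0$ enter through one consequence only: the data are a limit in $L^2\times H^1$ of compatible data with $N(0)\le C_0+1$. The approximating directors need not have unit length.
\end{rema}

The proof has three steps.

First, we choose divergence free generators. Their Lie derivatives commute with the divergence and preserve tangency. They can therefore be used in the weak momentum equation, where there is no pressure. They also apply to $\nabla d_k$, which is tangent by the Neumann condition. One energy estimate then suffices for $d$, because $\nabla\Delta d$ can be read off the equation.

Second, we consider a modified vorticity $\eta$ that vanishes on $\p\Omega$. The obstacle to estimating $Z\eta$ is the second normal derivative in $\e[Z,\Delta]\eta$. We express it through $\e\Delta\eta$ and use the equation to replace this by a material derivative, which is conormal. The result is a pointwise inequality, Lemma \ref{key}, whose integral gives the $L^2$ estimate.

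Third, the same inequality and the maximum principle for $|\eta|_1^2$ give the $L^\infty$ estimate.

Several ingredients are borrowed. The functional setting, the unknown $\eta$ and the use of Hardy's inequality come from \cite{MR,WXY,GGX}. Lie derivatives along divergence free tangent fields were used by Lindblad \cite{Lindblad} for the free boundary Euler equations. A global decomposition of $u\cdot\nabla$ similar to \eqref{dec} appears in \cite{BILN}. Applying the maximum principle to a sum of squares of derivatives is Bernstein's classical device. What we add is the way these are combined in Lemmas \ref{vel} and \ref{key}.

For completeness we also derive the second theorem of \cite{GGX}. Here the argument is the usual one \cite{IP,GK,GGX}.

\begin{theo}[Inviscid Limit]\label{limit}
Suppose that the data in Theorem \ref{main} do not depend on $\e$, and that $(\bar u,\bar d)\in L^\infty(0,T_1;H^3\times H^4)$ solves the inviscid problem with the same data. Then, on $[0,\min\{T_0,T_1\}]$,
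\[
\|u^\e-\bar u\|^2+\|d^\e-\bar d\|_{H^1}^2\le C\e^{3/2},\qquad
\|u^\e-\bar u\|_{L^\infty}+\|d^\e-\bar d\|_{W^{1,\infty}}\le C\e^{3/10},
\]
where $C$ depends only on $C_0,m,\Omega,A$ and the above norm of $(\bar u,\bar d)$.
\end{theo}

Section 2 develops the conormal calculus, and Section 3 contains the uniform estimate. Theorems \ref{main} and \ref{limit} are proved in Sections 4 and 5.

\section{Preliminaries}

The constants $c,C$ and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $m,\Omega,A$, unless stated otherwise. We write
\[
Jv=(v,\nabla v),\qquad V=\{v\in H^1(\Omega)^3:\ \dv v=0,\ v\cdot n|_{\p\Omega}=0\}.
\]

Choose $\rho\in C^{m+2}(\mathbb R^3)$ with $\Omega=\{\rho>0\}$ and $\nabla\rho\ne0$ on $\p\Omega$. Put $\nu=\nabla\rho$ and $q=|\nu|^2+\rho^2$, so that $q>0$ on $\overline\Omega$. Our spatial generators are the twelve fields
\[
\curl(\rho e_i)=\nu\times e_i,\qquad \curl(\rho x_je_i)=x_j\,\nu\times e_i+\rho\,e_j\times e_i\qquad(1\le i,j\le3).
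\]
They are divergence free, tangent to $\p\Omega$, and of class $C^{m+1}$. In particular, $(Zf,g)=-(f,Zg)$ for each of them and all $f,g\in H^1$. The components of $\nabla f\times\nu$ and $\rho\nabla f$ are combinations of the $Z_if$. Hence the identity $q\nabla f=\nu(\nu\cdot\nabla f)+\nu\times(\nabla f\times\nu)+\rho^2\nabla f$ gives, for every vector $v$,
\begin{equation}\label{dec}
v\cdot\nabla f=q^{-1}(v\cdot\nu)\,\nu\cdot\nabla f+\sum_{i\ge1}(v\cdot b_i)Z_if,\qquad b_i\in C^{m+1}(\overline\Omega).
\end{equation}
If $v$ is a tangent field of class $C^{m+1}$, then $v\cdot\nu/\rho\in C^m$, so $v$ is a combination of the $Z_i$ with $C^m$ coefficients. The same division, in a chart, expresses our fields through the coordinate generators used in \cite{GGX}. The two choices thus give equivalent norms up to order $m$.

Define the Lie derivatives $L_0=\p_t$ and $L_iv=Z_iv-(v\cdot\nabla)Z_i$ for $i\ge1$. Put $L^\alpha=L_{\alpha_1}\cdots L_{\alpha_l}$.

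\begin{prop}\label{lie}
If $v$ is tangent to $\p\Omega$, so is $L_iv$. Moreover,
\begin{equation}\label{leib}
Z_i(v\cdot\nabla f)=L_iv\cdot\nabla f+v\cdot\nabla Z_if,\qquad \dv L_iv=Z_i\dv v .
\end{equation}
For $|\alpha|\le m$, the differences
\begin{equation}\label{tri}
L^\alpha v-Z^\alpha v,\qquad \nabla Z^\alpha f-Z^\alpha\nabla f,\qquad JL^\alpha v-Z^\alpha Jv
\end{equation}
are linear combinations of $Z^\beta v$, $Z^\beta\nabla f$, $Z^\beta Jv$, respectively, with $|\beta|<|\alpha|$. The coefficients are independent of $t$, of class $C^{m+1-|\alpha|}$ in the first two cases and $C^{m-|\alpha|}$ in the third. Consequently, for $k\le m$,
\[
\sum_{|\alpha|\le k}|L^\alpha v|^2\simeq|v|_k^2,\qquad
\sum_{|\alpha|\le k}|\nabla Z^\alpha f|^2\simeq|\nabla f|_k^2,\qquad
\sum_{|\alpha|\le k}|JL^\alpha v|^2\simeq|Jv|_k^2 .
\]
\end{prop}

\begin{proof}
The identities \eqref{leib} follow from the product rule and $\dv Z_i=0$. For $f=\rho$ the first one reads $L_iv\cdot\nu=Z_i(v\cdot\nu)-v\cdot\nabla Z_i\rho$. On $\p\Omega$ both terms are tangential derivatives of functions that vanish there, which proves tangency. Next, there are matrices $c_i',c_i''\in C^m$ and $c_i\in C^{m-1}$ such that
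\begin{equation}\label{one}
L_i=Z_i+c_i',\qquad \nabla Z_i=(Z_i+c_i'')\nabla,\qquad JL_i=(Z_i+c_i)J .
\end{equation}
Iteration gives the assertion on \eqref{tri}. The equivalences hold because these relations are triangular in $|\alpha|$.
\end{proof}

Cover $\Omega$ by finitely many cubes compactly contained in it and finitely many boundary boxes. After a rotation, a boundary box is a set $\{(y,\psi(y)+z)\}\subset\Omega$ on which $\rho\simeq z$, where $y$ ranges over a square, $0<z<z_0$ and $\psi\in C^{m+2}$. For a function $w\ge0$ let
\[
w^\sharp=w+\sum_{\text{boundary boxes }B}\mathbf 1_B\,\frac1z\int_0^zw(y,s)\,ds .
\]
Each average is bounded on $L^\infty$, on $L^\infty_zL^2_y$ by Minkowski's inequality, and on $L^2$ by Hardy's inequality.

\begin{prop}
Let $\equiv$ denote equality up to a linear combination, with $C^{m+1}$ coefficients, of the components of the $Z_iv$. Then
\begin{equation}\label{dc}
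\p_jv\equiv q^{-1}\nu_j\,(\nu\dv v-\nu\times\curl v),\qquad \nu\cdot\curl v\equiv0 .
\end{equation}
Furthermore,
\begin{align}
|\nabla^2f|_k&\lesssim|\Delta f|_k+|\nabla f|_{k+1}&&(k\le m-1),\label{hess}\\
|v\cdot\nabla f|&\lesssim|v|_1^\sharp\,|f|_1&&(v\in V).\label{transport}
\end{align}
\end{prop}

\begin{proof}
Put $w=q^{-1}\nu\cdot\nabla v$. By \eqref{dec}, $\p_jv\equiv\nu_jw$, so $\dv v\equiv\nu\cdot w$ and $\curl v\equiv\nu\times w$. Since $\rho w\equiv0$, we get $\nu\dv v-\nu\times\curl v\equiv|\nu|^2w\equiv qw$. This proves \eqref{dc}, and the choice $v=\nabla f$ gives \eqref{hess}. For $v\in V$, \eqref{dc} shows that $|\nabla(v\cdot\nu)|\lesssim|v|_1$. Integrating from $z=0$, we find $|v\cdot\nu|\lesssim\rho|v|_1^\sharp$. Now \eqref{transport} follows from \eqref{dec}.
\end{proof}

All products will be estimated at a fixed time, by means of the norm
\[
\nn g=\|g\|_m+\|\nabla g\|_{m-1}.
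\]

\begin{prop}
If $a\le m-1$, $b\le m$ and $a+b\le m+1$, then
\begin{equation}\label{prod}
\big\||f|_a|g|_b^\sharp\big\|\lesssim(\|f\|_{m-1}+\|f\|_{1,\infty})\nn g ,
\end{equation}
and $\|f\|_{1,\infty}$ may be omitted when $b\le m-1$. In addition,
\begin{equation}\label{alg}
\|g\|_{m-3,\infty}\lesssim\nn g,\qquad \|fg\|_{m-1}\lesssim\|f\|_{m-1}\nn g,\qquad \nn{fg}\lesssim\nn f\,\nn g .
\end{equation}
\end{prop}

\begin{proof}
In each box or cube the derivatives $\p_y$ are combinations of the $Z_i$. The embeddings $H^2_y\subset L^\infty_y$ and $H^1_z\subset L^\infty_z$ therefore give
\[
\|f\|_{L^2_zL^\infty_y}\lesssim\|f\|_2,\qquad \|g\|_{L^\infty_zL^2_y}\lesssim\|Jg\|,\qquad \|g\|_{L^\infty}\lesssim\|Jg\|_2 .
\]
The last bound yields the first inequality in \eqref{alg}. For \eqref{prod} there are three cases.
\begin{itemize}
\item If $b\le m-3$, put $|f|_a$ in $L^2$ and $|g|_b$ in $L^\infty$.
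\item If $b=m-2$ or $b=m-1$, then $a+2\le5\le m-1$. Put $|f|_a$ in $L^2_zL^\infty_y$ and $|g|_b$ in $L^\infty_zL^2_y$.
\item If $b=m$, then $a\le1$. Put $|f|_a$ in $L^\infty$ and $|g|_b$ in $L^2$.
\end{itemize}
The second inequality in \eqref{alg} follows by the Leibniz rule, and it bounds $\|\nabla(fg)\|_{m-1}$. In each term of $\|fg\|_m$ one factor carries at most $m/2\le m-3$ derivatives and can be put in $L^\infty$.
\end{proof}

The bilinear form associated with the Navier condition is
\[
a(v,\phi)=2(Sv,S\phi)+2\int_{\p\Omega}Av\cdot\phi .
\]
Extend $n$ and $A$ to $C^{m+1}(\overline\Omega)$ and write the last integral as $\int_\Omega\dv((Av\cdot\phi)n)$. We obtain a matrix $M\in C^m(\overline\Omega)$ with
\begin{equation}\label{form}
a(v,\phi)=(MJv,J\phi),\qquad a(v,v)\ge c\|Jv\|^2-C\|v\|^2 .
\end{equation}
The lower bound is Korn's inequality together with the trace inequality $\|v\|_{L^2(\p\Omega)}^2\lesssim\|v\|\|Jv\|$.

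Finally we quote classical stationary regularity. It is used only for a density statement and for the construction at fixed $\e$.

\begin{prop}\label{elliptic}
{\rm(1)} Let $0\le k\le m-1$ and $h\in H^k$. If $v\in V$ and $a(v,\phi)=(h,\phi)$ for all $\phi\in V$, then $\|v\|_{H^{k+2}}\lesssim\|h\|_{H^k}+\|v\|$. Also, $v$ satisfies the Navier condition, and $-\Delta v+\nabla\pi=h$ for some $\pi\in H^{k+1}$.

{\rm(2)} Let $0\le k\le m$ and $h\in H^k$. A weak solution $f\in H^1$ of $-\Delta f=h$, $\p_nf=0$ satisfies $\|f\|_{H^{k+2}}\lesssim\|h\|_{H^k}+\|f\|$.
\end{prop}

For (1) with $k=0$ see \cite{SS,BdV}, regarding $(Av)_\tau\in H^{1/2}(\p\Omega)$ as a boundary datum. The higher orders follow from \cite[Theorem 10.5]{ADN}. Part (2) is the standard regularity of the Neumann problem. By (1), the eigenfunctions of $a$ on $V$ lie in $H^{m+1}$, so $V\cap H^{m+1}$ is dense in $V$.

\section{A priori estimates}

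We call a solution of \eqref{eq}--\eqref{bc} on $[0,T]$ \emph{regular} if
\begin{equation}\label{reg}
\begin{aligned}
\p_t^j(u,d)&\in C([0,T];H^{m+1-j}\times H^{m+2-j})\qquad(0\le j\le m-1),\\
\p_t^m(u,d)&\in L^2(0,T;V\times H^2)\cap H^1(0,T;V'\times L^2).
\end{aligned}
\end{equation}
For such a solution $N$ is continuous and $\cD$ is integrable. We do not assume $|d|=1$. The letter $P$ denotes a polynomial with positive coefficients that depends only on $m,\Omega,A$ and may change from line to line.

\begin{theo}[a priori estimates]\label{apriori}
There is $C_*\ge1$, independent of $\e\in(0,1]$ and $T$, such that every regular solution satisfies
\[
N(t)+\int_0^t\cD\,ds\le C_*N(0)+\int_0^tP(N)\,ds,\qquad 0\le t\le T .
\]
\end{theo}

Throughout the proof, $D_t=\p_t+u\cdot\nabla$, and $\Theta$ stands for any expression of the form
\[
\Theta=P(N)(1+\cD^{1/2}).
\]
Errors of this size will be absorbed at the very end.

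\subsection{Estimates for the Nonlinear Terms}

The terms quadratic in $u$ will be bounded pointwise by
\[
Q_k=\sum_{a\le k,\ b\le k+1,\ a+b\le k+2}|Ju|_a\,|u|_b^\sharp .
\]
From \eqref{prod} and \eqref{alg} we have
\begin{equation}\label{Q}
\|Q_{m-1}\|+\|Q_1\|_{L^\infty}\lesssim N .
\end{equation}

\begin{lemm}\label{nonlin}
A regular solution satisfies $\nn F\le\Theta$ and
\[
\nn d+\nn G+\|F\|_{m-1}+\|\nabla\Delta d\|_{m-1}+\|\nabla^2d\|_{1,\infty}+\|\nabla F\|_{1,\infty}\le P(N).
\]
\end{lemm}

\begin{proof}
By \eqref{hess}, $\nn u+\nn{\nabla d}\lesssim N^{1/2}$, and by definition $\nn{\Delta d}\lesssim\cD^{1/2}$. So \eqref{alg} gives the bounds for $\nn F$ and $\|F\|_{m-1}$. For $k\le m-1$, the equation for $d$ and the embedding $H^1\subset L^4$ give
\[
\|d\|_{k+1}\lesssim\|d\|+\|\nabla d\|_k+\|d_t\|_k\lesssim P(N)+\nn{\,|\nabla d|^2}\,\|Jd\|_k\le P(N)(1+\|d\|_k).
\]
Hence $\nn d\le P(N)$, and then $\nn G\le P(N)$ by \eqref{alg}.

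The identity $\Delta d=d_t-G$ now bounds $\|\nabla\Delta d\|_{m-1}$ and $\|\Delta d\|_{1,\infty}$, and \eqref{hess} bounds $\|\nabla^2d\|_{1,\infty}$. After substituting $\nabla\Delta d=\nabla d_t-\nabla G$, we see that $\nabla F$ is a polynomial in $u,\nabla u,d,\nabla d,\nabla^2d,\nabla d_t$. Each of these is bounded by $P(N)$ in $\|\cdot\|_{1,\infty}$.
\end{proof}

\subsection{Conormal Estimates for $u$ and $\nabla d$}

\begin{lemm}\label{vel}
For a regular solution,
\[
\frac d{dt}\sum_{|\alpha|\le m}\|L^\alpha u\|^2+c\e\|\nabla u\|_m^2\le\Theta .
\]
\end{lemm}

\begin{proof}
The weak form of the momentum equation is
\begin{equation}\label{weak}
(D_tu-F,\phi)+\e(MJu,J\phi)=0\qquad(\phi\in V).
\end{equation}
Since $\p_t$ commutes with the spatial fields, we can write $Z^\alpha=Z_{i_1}\cdots Z_{i_l}\p_t^j$ with $i_1,\dots,i_l\ge1$. Let $\phi\in V\cap H^{m+1}$. Differentiate \eqref{weak} $j$ times in $t$ and use the test function $(-1)^lL_{i_l}\cdots L_{i_1}\phi$, which belongs to $V$ by Proposition \ref{lie}.

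Now use \eqref{one} to move the derivatives off $\phi$. The adjoint of $-(Z_i+c_i)$ is $Z_i-c_i^T$, with no boundary term, and likewise for $c_i'$. At most $m$ derivatives fall on $M$, and at most $m-1$ on any $c_i$ or $c_i'$. Therefore
\begin{equation}\label{moved}
(Z^\alpha(D_tu-F)+r,\phi)+\e(MZ^\alpha Ju+r',J\phi)=0,
\end{equation}
where $|r|\lesssim|D_tu-F|_{m-1}\lesssim|u|_m+Q_{m-1}+|F|_m$ and $|r'|\lesssim|Ju|_{m-1}$. By density, \eqref{moved} holds for every $\phi\in V$. When $j=m$ nothing is moved, and $\p_t^{m+1}u$ is paired with $\phi$ in the duality of $V'$ and $V$.

Put $v=L^\alpha u\in V$. By \eqref{leib}, $[Z^\alpha,D_t]u$ is a sum of terms $L^\beta u\cdot\nabla Z^\gamma u$ with $|\beta|\ge1$ and $|\beta|+|\gamma|\le m$. Together with \eqref{tri}, this gives
\[
Z^\alpha D_tu=D_tv+O(|u|_m+Q_{m-1}),\qquad Z^\alpha Ju=Jv+O(|Ju|_{m-1}).
\]
Take $\phi=v$ in \eqref{moved}. Since $(u\cdot\nabla v,v)=0$, we obtain
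\[
\frac12\frac d{dt}\|v\|^2+\e a(v,v)\lesssim(\|u\|_m+\|Q_{m-1}\|+\|F\|_m)\|u\|_m+\e\|Ju\|_{m-1}\|Ju\|_m\le\Theta .
\]
Apply \eqref{form} and sum over $\alpha$.
\end{proof}

\begin{lemm}\label{dir}
For a regular solution,
\[
\frac d{dt}\Big(\|d\|^2+\|\Delta d\|_{m-1}^2+\sum_{k=1}^3\sum_{|\alpha|\le m}\|L^\alpha\nabla d_k\|^2\Big)+\|\Delta d\|_m^2\le\Theta .
\]
\end{lemm}

\begin{proof}
The derivative of the first two terms is at most $2\|d\|\|d_t\|+2\|\Delta d\|_{m-1}\|\Delta d\|_m\le\Theta$.

By Proposition \ref{lie}, the field $v=L^\alpha\nabla d_k$ is tangent to $\p\Omega$, and
\[
\dv v=Z^\alpha\Delta d_k,\qquad \nabla Z^\alpha\p_td_k=v_t+O(|\nabla d|_m).
\]
Apply $Z^\alpha$ to the equation for $d_k$, multiply by $-\dv v$, and integrate the first term by parts. This gives
\[
\frac12\frac d{dt}\|v\|^2+\|Z^\alpha\Delta d_k\|^2\lesssim\|\nabla d\|_m^2+\|G\|_m\|\Delta d\|_m\le\Theta .
\]
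When $Z^\alpha=\p_t^m$, the integration by parts is the usual identity $-2(f_t,\Delta f)=\frac d{dt}\|\nabla f\|^2$ for $f\in L^2_tH^2\cap H^1_tL^2$ with $\p_nf=0$.
\end{proof}

\subsection{Normal Derivative Estimates}

Let $\omega=\curl u$. For a vector $\tau$ tangent to $\p\Omega$, the conditions \eqref{bc} give
\[
(\omega\times n)\cdot\tau=2(Su)n\cdot\tau-2n\cdot\p_\tau u=-2Au\cdot\tau+2u\cdot\p_\tau n .
\]
Hence $\nu\times\omega=Ku$ on $\p\Omega$ for a fixed matrix $K$, which we extend to $C^m(\overline\Omega)$. Set
\[
\eta=\nu\times\omega-Ku .
\]
By \eqref{reg}, $Z^\alpha\eta\in C([0,T];H^1_0)\cap H^1(0,T;L^2)$ for $|\alpha|\le m-1$. The definition of $\eta$, the first identity in \eqref{dc}, and their gradients give, for $k\le m-1$,
\begin{equation}\label{equiv}
\begin{aligned}
|\eta|_k&\lesssim|Ju|_k,&\qquad |\nabla\eta|_k&\lesssim|\nabla^2u|_k+|Ju|_k,\\
|\nabla u|_k&\lesssim|\eta|_k+|u|_{k+1},& |\nabla^2u|_k&\lesssim|\nabla\eta|_k+|Ju|_{k+1}.
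\end{aligned}
\end{equation}
Write $\cT=D_t-\e\Delta$ and
\[
R_k=Q_k+|\nabla F|_k+|u|_{k+1}+|\nabla u|_k+\e|\nabla u|_{k+1}.
\]
Since $\e\|\nabla u\|_{2,\infty}\lesssim\e\nn{\nabla u}\lesssim\cD^{1/2}$, Lemma \ref{nonlin} and \eqref{Q} show that
\begin{equation}\label{R}
\|R_{m-1}\|+\|R_1\|_{L^\infty}\le\Theta .
\end{equation}
Both remaining estimates come from the following inequality.

\begin{lemm}\label{key}
If $1\le k\le m-1$ and $|\alpha|\le k$, then almost everywhere
\begin{equation}\label{pointwise}
\big|\cT Z^\alpha\eta-\e(Z^\alpha\Delta K)u\big|\lesssim R_k+\e|\nabla\eta|_k .
\end{equation}
\end{lemm}

The term containing $K$ is $O(|u|)$ for $|\alpha|\le m-2$. We display it because for $|\alpha|=m-1$ it is only a distribution.

\begin{proof}
The vorticity equation $\cT\omega=\omega\cdot\nabla u+\curl F$ gives $\cT\eta=h+\e(\Delta K)u$, where, with summation over $j$,
\begin{align*}
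h={}&\nu\times(\omega\cdot\nabla u+\curl F)+(u\cdot\nabla\nu)\times\omega-D_t(Ku)\\
&+\e\,(K\Delta u+2\p_jK\,\p_ju-2\p_j\nu\times\p_j\omega-\Delta\nu\times\omega).
\end{align*}
All coefficients in $h$ are of class $C^{m-1}$. By \eqref{dec} and the second relation in \eqref{dc}, each term of $\omega\cdot\nabla u$ is a coefficient times a component of $\nabla u$ times a component of some $Z_iu$. Thus $|\omega\cdot\nabla u|_k\lesssim Q_k$, and \eqref{equiv} yields
\begin{equation}\label{h}
|h|_k\lesssim R_k+\e|\nabla\eta|_k .
\end{equation}
Next,
\[
\cT Z^\alpha\eta-\e(Z^\alpha\Delta K)u=Z^\alpha h+O(|u|_k)-[Z^\alpha,u\cdot\nabla]\eta+\e[Z^\alpha,\Delta]\eta .
\]
For the first commutator we use \eqref{leib}, and then \eqref{transport} with $v=L^\beta u\in V$:
\begin{equation}\label{conv}
|[Z^\alpha,u\cdot\nabla]\eta|+|u\cdot\nabla\eta|_{k-1}
\lesssim\sum|L^\beta u\cdot\nabla Z^\gamma\eta|
\lesssim\sum|u|_{|\beta|+1}^\sharp|\eta|_{|\gamma|+1}\lesssim Q_k .
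\end{equation}
Both sums run over $|\beta|+|\gamma|\le k$, $|\gamma|\le k-1$.

Each $[Z_i,\Delta]$ is a second order operator with $C^{m-1}$ coefficients and no term of order zero. So \eqref{hess} gives
\[
|[Z^\alpha,\Delta]\eta|\lesssim|\nabla^2\eta|_{k-1}+|\nabla\eta|_{k-1}\lesssim|\Delta\eta|_{k-1}+|\nabla\eta|_k .
\]
Finally, read the equation for $\eta$ as $\e\Delta\eta=\eta_t+u\cdot\nabla\eta-h-\e(\Delta K)u$. By \eqref{h} and \eqref{conv},
\[
\e|\Delta\eta|_{k-1}\lesssim|\eta|_k+Q_k+|h|_k+|u|_k\lesssim R_k+\e|\nabla\eta|_k .\qedhere
\]
\end{proof}

\begin{lemm}\label{L2}
For a regular solution, $\ \frac d{dt}\|\eta\|_{m-1}^2+c\e\|\nabla\eta\|_{m-1}^2\le\Theta$.
\end{lemm}

\begin{proof}
Let $|\alpha|\le m-1$. Since $\Delta K\in C^{m-2}$, at most one integration by parts shows that $\|(Z^\alpha\Delta K)u\|_{H^{-1}}\lesssim\|Ju\|$. Pair $\cT Z^\alpha\eta$ with $Z^\alpha\eta\in H^1_0$ and use \eqref{pointwise} with $k=m-1$:
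\[
\frac12\frac d{dt}\|Z^\alpha\eta\|^2+\e\|\nabla Z^\alpha\eta\|^2
\lesssim(\|R_{m-1}\|+\e\|\nabla\eta\|_{m-1})\|\eta\|_{m-1}+\e\|Ju\|\|J\eta\|_{m-1}.
\]
The right side is at most $\Theta$ by \eqref{equiv} and \eqref{R}. Sum over $\alpha$.
\end{proof}

\subsection{$L^\infty$-estimates}

\begin{lemm}\label{Linf}
For a regular solution, $\ \|\eta(t)\|_{1,\infty}^2\le\|\eta(0)\|_{1,\infty}^2+\int_0^t\Theta\,ds$.
\end{lemm}

\begin{proof}
The function $w=|\eta|_1^2$ vanishes on $\p\Omega$. By \eqref{reg} and Sobolev embedding, it is $C^1$ in $t$ and $C^2$ in $x$. Using \eqref{pointwise} with $k=1$ and Young's inequality, we find
\begin{align*}
\cT w&=2\sum_{|\alpha|\le1}\big(Z^\alpha\eta\cdot\cT Z^\alpha\eta-\e|\nabla Z^\alpha\eta|^2\big)\\
&\le Cw^{1/2}(R_1+\e|\nabla\eta|_1)-c\e|\nabla\eta|_1^2\ \le\ C(w^{1/2}R_1+w).
\end{align*}
By \eqref{R}, the continuous function $\mu(t)=\|(\cT w)^+(t)\|_{L^\infty}$ is at most $\Theta$ for almost every $t$. Now $w-\|w(0)\|_{L^\infty}-\int_0^t\mu\,ds$ is a subsolution for $\cT$ and is nonpositive on the parabolic boundary. By the maximum principle it is nonpositive everywhere.
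\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Let $E$ be the sum of $\|\eta\|_{1,\infty}^2$ and the quantities differentiated in Lemmas \ref{vel}, \ref{dir} and \ref{L2}. By \eqref{equiv} and \eqref{alg},
\[
\nn u\lesssim\|u\|_m+\|\eta\|_{m-1},\qquad \|\nabla u\|_{1,\infty}\lesssim\|\eta\|_{1,\infty}+\nn u .
\]
Together with Proposition \ref{lie} and $|\eta|_k\lesssim|Ju|_k$, this shows that $E\simeq N$. By \eqref{equiv} and Lemma \ref{nonlin},
\[
\cD\lesssim\e\|\nabla u\|_m^2+\e\|\nabla\eta\|_{m-1}^2+\|\Delta d\|_m^2+P(N).
\]
Integrating Lemmas \ref{vel}, \ref{dir} and \ref{L2} and adding Lemma \ref{Linf}, we get
\[
N(t)+\int_0^t\cD\,ds\le CN(0)+\int_0^tP(N)(1+\cD^{1/2})\,ds .
\]
Young's inequality absorbs $\cD^{1/2}$ and proves the theorem.\qed

\section{Proof of Theorem \ref{main} (Uniform Regularity)}

We first construct regular solutions for fixed $\e$. The method is standard (compare \cite{Temam}). We give the details because the boundary has only finite smoothness.

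\begin{lemm}\label{local}
Compatible data give rise to a regular solution on an interval whose length depends only on $\e,m,\Omega,A$ and an upper bound for $B=\max_{j<m}\|\p_t^j(u,d)(0)\|_{H^2\times H^3}$. Every regular solution satisfies
\begin{equation}\label{cont}
\max_{j<m}\|\p_t^j(u,d)(t)\|_{H^2\times H^3}\le C_\e P(N(t)).
\end{equation}
\end{lemm}

\begin{proof}
Let $L^2_\sigma$ be the closure of $V$ in $L^2$, let $\mathbb P$ be the orthogonal projection onto it, and let $\HH=L^2_\sigma\times H^1$. Fix $\lambda$ so that $\e a+\lambda(\cdot,\cdot)$ is coercive on $V$. Let $\cA$ act on $u$ as the operator of this form, and on $d$ as $1-\Delta$ with the Neumann condition. Then $\cA$ is positive and self-adjoint on $\HH$. By Proposition \ref{elliptic}, its form domain and its domain are
\[
\VV=V\times\{d\in H^2:\p_nd=0\},\qquad \WW=\{(u,d)\in(V\cap H^2)\times H^3:\ \eqref{bc}\text{ holds}\}.
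\]
For $U=(u,d)$ the problem reads
\[
U_t+\cA U=\cF(U):=\big(\mathbb P(F-u\cdot\nabla u)+\lambda u,\ G+d\big).
\]
Compatibility means that the formal derivatives $U_j=\p_t^jU(0)$ lie in $\WW$ for $j<m$. Then $U_m\in\HH$.

\emph{Existence.} We have $H^1\cdot H^1\subset L^2$ and $H^2\cdot H^k\subset H^k$ for $k=0,1$. So each term of $\cF$ is a multilinear map that is bounded into $\HH$ when any one argument is in $\VV$ and the others are in $\WW$. For $T\le1$ let
\[
Y_T=\{U\in C^{m-1}([0,T];\WW):\ \p_t^mU\in C([0,T];\HH)\cap L^2(0,T;\VV)\}.
\]
By the Leibniz rule, $\cF:Y_T\to H^m(0,T;\HH)$ is bounded and Lipschitz on bounded sets, uniformly in $T$. Let $Y_T^0$ be the closed subset on which $\p_t^jU(0)=U_j$ for $j<m$. It contains $\sum_{j<m}t^jU_j/j!$.

Given $U\in Y_T^0$, the spectral theorem provides a solution $W_m\in C([0,T];\HH)\cap L^2(0,T;\VV)\cap H^1(0,T;\VV')$ of
\[
\p_tW_m+\cA W_m=\p_t^m\cF(U),\qquad W_m(0)=U_m .
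\]
Here $\VV'=V'\times L^2$ is the dual with respect to $\HH$. The norm of $W_m$ in the first two spaces is at most $C_\e(\|U_m\|_\HH+\|\p_t^m\cF(U)\|_{L^1(0,T;\HH)})$. For $j=m-1,\dots,0$ set $W_j=U_j+\int_0^tW_{j+1}\,ds$. Integration and the definition of the $U_j$ give
\[
\cA W_j=\p_t^j\cF(U)-W_{j+1}\in C([0,T];\HH).
\]
The values $\p_t^j\cF(U)(0)$, $j<m$, are fixed by the data. Hence $W_0\in Y_T^0$ and
\[
\|W_0\|_{Y_T}\le C_{\e,B}+C_\e T^{1/2}\|\cF(U)\|_{H^m(0,T;\HH)} .
\]
The same estimate holds for differences, without $C_{\e,B}$. So $U\mapsto W_0$ is a contraction of a large ball in $Y_T^0$ once $T$ is small in terms of $\e$ and $B$. Its fixed point solves the problem and satisfies the second line of \eqref{reg}.

\emph{Regularity.} We claim that $\p_t^jU\in C([0,T];H^s\times H^{s+1})$ whenever $2\le s\le m+1$ and $j\le m+1-s$. This is known for $s=2$. Suppose it holds for some $s\le m$, and let $j\le m-s$. The right side of
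\begin{equation}\label{stat}
\cA\p_t^jU=\p_t^j\cF(U)-\p_t^{j+1}U,
\end{equation}
with $\mathbb P$ omitted, is then continuous in $H^{s-1}\times H^s$. Proposition \ref{elliptic} gives the claim for $s+1$. This proves \eqref{reg}.

Finally, for $j<m$ the right side of \eqref{stat} is bounded in $\HH$ by $C_\e P(N)$, by \eqref{Q} and Lemma \ref{nonlin}. This gives \eqref{cont}.
\end{proof}

\begin{lemm}\label{stab}
Let $(u,d)$ and $(\bar u,\bar d)$ be strong solutions with viscosities $\e$ and $\bar\e\in\{\e,0\}$. Suppose that $Ju$, $Jd$, $\Delta d$ and $J\bar d$ are bounded pointwise by $\Lambda$. Put $v=u-\bar u$, $\varphi=d-\bar d$ and $y=\|v\|^2+\|J\varphi\|^2$. Then
\[
y'+c\e\|Jv\|^2\le C_\Lambda y+2(\e-\bar\e)|a(\bar u,v)| .
\]
\end{lemm}

\begin{proof}
Test the difference of the momentum equations with $v$, and that of the director equations with $\varphi-\Delta\varphi$. We get
\[
\tfrac12y'+\e a(v,v)+\|\nabla\varphi\|^2+\|\Delta\varphi\|^2
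=(F-\bar F-v\cdot\nabla u,v)+(G-\bar G,\varphi-\Delta\varphi)-(\e-\bar\e)a(\bar u,v).
\]
Here $|F-\bar F|\le C_\Lambda(|\nabla\varphi|+|\Delta\varphi|)$ and $|G-\bar G|\le C_\Lambda(|v|+|J\varphi|)$. Young's inequality and \eqref{form} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $C_*$ and $P$ from Theorem \ref{apriori}, set
\[
C_1=C_*(C_0+1)+2,\qquad T_0=\min\{1,1/P(C_1)\}.
\]
Consider first compatible data with $N(0)\le C_0+1$. As long as $t\le T_0$ and $N\le C_1$ on $[0,t]$, Theorem \ref{apriori} gives
\begin{equation}\label{boot}
N(t)+\int_0^t\cD\,ds\le C_1-1 .
\end{equation}
By continuity of $N$, this bound holds on any interval $[0,T]\subset[0,T_0]$ on which the regular solution exists. The value of that solution at any time is again compatible. So by \eqref{cont} we may restart Lemma \ref{local} with steps of a fixed length. The time derivatives up to order $m$ match at the junctions, and we reach $T_0$ with a regular solution. After doubling $C_1$, \eqref{boot} gives \eqref{bound}.

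For general data, fix $\e$ and take approximating data as in Remark \ref{data}, with solutions $U^k$ on $[0,T_0]$. By \eqref{alg} and Lemma \ref{nonlin}, these satisfy
\begin{equation}\label{lip}
\|u\|_{W^{1,\infty}}+\|d\|_{W^{2,\infty}}\le P(C_1).
\end{equation}
By Lemma \ref{stab} with $\bar\e=\e$, they converge in $C([0,T_0];\HH)$ to some $U=(u,d)$. By \eqref{bound}, \eqref{cont} and Lemma \ref{nonlin} they are bounded in $Y_{T_0}$. Thus $U$ is a strong solution with the prescribed data. The equation also bounds $\p_t^{m+1}U^k$ in $L^2(0,T_0;\VV')$, so $\p_t^jU^k(t)\rightharpoonup\p_t^jU(t)$ in $\HH$ for every $t$ and every $j\le m$. Weak lower semicontinuity now gives \eqref{bound} and \eqref{lip} for $U$.

Uniqueness follows from \eqref{lip} and Lemma \ref{stab}. Lastly, $\sigma=|d|^2-1$ solves
\[
D_t\sigma-\Delta\sigma=2|\nabla d|^2\sigma,\qquad \p_n\sigma=0,\qquad \sigma(0)=0 .
\]
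Testing with $\sigma$ and using Gronwall's inequality shows that $\sigma=0$.
\end{proof}

\section{Proof of Theorem \ref{limit} (Inviscid Limit)}

By \eqref{lip}, Lemma \ref{stab} applies to $(u^\e,d^\e)$ and $(\bar u,\bar d)$ with $\bar\e=0$ and with $\Lambda$ independent of $\e$. In this section $C$ has the dependence stated in Theorem \ref{limit}. Integration by parts and the trace inequality give
\[
|a(\bar u,v)|=\Big|-(\Delta\bar u,v)+2\int_{\p\Omega}((S\bar u)n+A\bar u)\cdot v\Big|\le C\|v\|^{1/2}\|Jv\|^{1/2}.
\]
By Young's inequality, $2\e|a(\bar u,v)|\le c\e\|Jv\|^2+\|v\|^2+C\e^{3/2}$. Hence $y'\le Cy+C\e^{3/2}$. Since $y(0)=0$, the first estimate follows.

For the second, apply the Gagliardo--Nirenberg inequality $\|f\|_{L^\infty}\lesssim\|f\|^{2/5}\|f\|_{W^{1,\infty}}^{3/5}$ to $v$, $\varphi$ and $\nabla\varphi$. These functions are bounded in $W^{1,\infty}$ by \eqref{lip} and the embedding $H^3\subset W^{1,\infty}$, and their $L^2$ norms are at most $C\e^{3/4}$.\qed

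\end{document}
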